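# A short proof of strong clustering for random complex zeroes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Nazarov–Sodin strong clustering theorem for the zeroes of the Gaussian entire function. A differential inequality for one matrix-valued function replaces the compactness and covering arguments of the original proof. The constants become explicit, and the exponent in the error term doubles, reaching its optimal value.

## 1. Introduction

Let
$$F(z)=\sum_{j\ge0}\zeta_j\frac{z^j}{\sqrt{j!}},$$
where the $\zeta_j$ are independent standard complex Gaussians. For a configuration $Z=(z_1,\dots,z_k)$ of distinct points, let $\rho(Z)$ be the $k$-point correlation function of the zeroes of $F$. Given a partition $\{1,\dots,k\}=I\sqcup J$ into nonempty sets, write
$$Z_I=(z_i)_{i\in I},\qquad Z_J=(z_j)_{j\in J},\qquad d=\min_{i\in I,\ j\in J}|z_i-z_j|.$$

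**Theorem 1.** *If $d\ge 3k$, then*
$$\left|\frac{\rho(Z)}{\rho(Z_I)\rho(Z_J)}-1\right|\le e^{-(d-3k)^2}.$$

### Previous results

The strong clustering theorem of Nazarov and Sodin [NS, Theorem 1.2] bounds the same quantity by
$$C_k\,e^{-\frac12(d-\Delta_k)^2}\qquad\text{for } d\ge2\Delta_k,$$
with unspecified constants. Theorem 1 implies it with $C_k=1$ and $\Delta_k=3k$.

Earlier, Bleher, Shiffman and Zelditch had proved clustering with constants depending on the minimal spacing of all $k$ points (see the account in [NS, §1.2]). For $k=2$, Hannay's formula [Ha, BSZ] gives
$$\frac{\rho(z_1,z_2)}{\rho(z_1)\rho(z_2)}-1\sim d^4e^{-d^2}\qquad(d\to\infty).$$
So the coefficient of $d^2$ in Theorem 1 cannot be increased.

The difficulty is uniformity. Points within a group may nearly collide, lie far apart, or form clusters on several scales. Nazarov and Sodin reduce the theorem to the almost orthogonality of two spaces of Gaussian variables, which they prove in four stages [NS, Claims 2.1, 2.2, 3.1–3.3]:

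1. A compactness argument for rational functions gives a variance lower bound for functionals supported in one disk.
2. Projective shifts and contour integrals give a covariance bound for two disks.
3. A multiscale covering lemma, tuned to the constants of the first two stages, puts the points into separated disks.
4. A diagonal dominance argument combines the disks.

Their ideas were adapted to real Weyl polynomials in [DV] and to the sphere in [MY]. For general Gaussian processes, related estimates are proved by splitting the configuration into clusters and using divided differences or interpolation in each cluster [AL, Ga, AGLS]. I know of no simpler proof of the multiplicative estimate for $F$ than the original one. Recent work such as [FY, ZG] still takes the uniform correlation bounds for $F$ from [NS].

### What is new

We replace all four stages by one finite-dimensional computation (Section 3). It uses no compactness, contour integrals or decomposition into clusters, and the distances within a group play no part in it. We construct a function $M$ such that $M(0)$ is the squared overlap of the two spaces, $M(1)$ is the product of their dimensions, and $M'\ge\lambda M$ with $\lambda\approx d^2$.

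The passage from almost orthogonality to correlation functions (Section 4) uses the scaling argument of [NS]. We add a symmetrization, which doubles the exponent.

Apart from linear algebra, the only result quoted in the proof of Theorem 1 is the Kac–Rice formula. Section 5 is not needed for Theorem 1. It recovers the other correlation estimates of [NS], including local universality, by a known method.

## 2. Preliminaries

**The Kac–Rice formula** [HKPV, Corollary 3.4.2]. Let $f$ be a Gaussian analytic function whose values at any $k$ distinct points are linearly independent random variables. Let $q_Z$ be the density of $(f(z_1),\dots,f(z_k))$. Then the $k$-point function of the zeroes of $f$ is
$$\rho_f(Z)=q_Z(0)\;\mathbb E\Big[\prod_{i=1}^k|f'(z_i)|^2\ \Big|\ f(z_1)=\dots=f(z_k)=0\Big].\tag{1}$$

We regard $F(z)$ and $F'(z)$ as vectors in $L^2$, with $\langle u,v\rangle=\mathbb E\,u\bar v$. From the series,
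$$\langle F(z),F(w)\rangle=e^{z\bar w},\quad \langle F'(z),F(w)\rangle=\bar w e^{z\bar w},\quad \langle F'(z),F'(w)\rangle=(1+z\bar w)e^{z\bar w}.\tag{2}$$

For distinct $z_i$, the vectors $F(z_i),F'(z_i)$ are linearly independent. Indeed, pairing a linear relation among them with each $\zeta_j$ shows that the same relation holds for every polynomial. By Hermite interpolation it is trivial.

For operators between finite-dimensional spaces, $\langle X,Y\rangle=\operatorname{tr}XY^*$, and $\|X\|$ is the Hilbert–Schmidt norm. Let $V,W\subset L^2$ be finite-dimensional subspaces with orthonormal bases $(u_i)$ and $(v_j)$. Let $G:W\to V$ be the orthogonal projection onto $V$, restricted to $W$. The *overlap* of $V$ and $W$ is
$$\varepsilon(V,W)=\|G\|=\Big(\sum_{i,j}|\langle v_j,u_i\rangle|^2\Big)^{1/2}.$$

## 3. Almost orthogonality

The first lemma says that a natural operator is close to normal, wherever the points lie. The operator is the annihilation operator of quantum mechanics, restricted to a span of coherent states. The weighted trace in the proof is the device behind Henrici's bound on departure from normality [He].

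**Lemma 2.** *Let $z_1,\dots,z_n$ be distinct, let $V=\operatorname{span}\{F(z_i)\}$, and define $A:V\to V$ by $AF(z_i)=z_iF(z_i)$. Then:*

*(a) $AA^*-A^*A\ge-(n-1)$.*

*(b) In a suitable orthonormal basis, $A=\operatorname{diag}(z_1,\dots,z_n)+N$ with $\|N\|\le n/\sqrt2$.*

*Proof.* For $u=\sum c_iF(z_i)$, put $\dot u=\sum c_iF'(z_i)$. By (2),
$$\langle\dot u,v\rangle=\langle u,Av\rangle\quad(v\in V),\qquad \|\dot u\|^2=\|u\|^2+\|Au\|^2.$$
The first identity says that $A^*u$ is the projection of $\dot u$ onto $V$. Hence $\|A^*u\|^2\le\|u\|^2+\|Au\|^2$, that is,
$$C:=AA^*-A^*A\le1.$$
Since $\operatorname{tr}C=0$, every eigenvalue of $C$ is at least $-(n-1)$. This proves (a).

Apply Gram–Schmidt to $F(z_1),\dots,F(z_n)$. In the resulting basis, $A$ is upper triangular with diagonal $z_1,\dots,z_n$. Let $N$ be its strictly upper triangular part. Since $C_{ii}=\sum_j(|A_{ij}|^2-|A_{ji}|^2)$ and $C_{ii}\le1$,
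$$\|N\|^2\le\sum_{i<j}(j-i)|A_{ij}|^2=\sum_{i=1}^n(n-i)\,C_{ii}\le\frac{n^2}{2}.\qquad\square$$

**Proposition 3.** *Let $z_1,\dots,z_n,w_1,\dots,w_m$ be distinct points, and suppose that for some $r\ge0$,*
$$|z_i-w_j|\ge r+\frac{n+m}{\sqrt2}\qquad\text{for all } i,j.$$
*Then $V=\operatorname{span}\{F(z_i)\}$ and $W=\operatorname{span}\{F(w_j)\}$ satisfy*
$$\varepsilon(V,W)^2\le nm\,e^{\,n-1-r^2}.$$

*Proof.* Let $A$ and $B$ be the operators of Lemma 2 on $V$ and $W$, and let $G:W\to V$ be the projection. For $t\in\mathbb C$ and $s\ge0$, put
$$X(t)=e^{tA^*}Ge^{-\bar tB},\qquad H(t)=\|X(t)\|^2,\qquad M(s)=\int_{\mathbb C}H(\sqrt s\,t)\,d\gamma(t).$$
Here $\gamma$ is the standard complex Gaussian measure, so
$$\int e^{\alpha t+\beta\bar t}\,d\gamma(t)=e^{\alpha\beta}\qquad(\alpha,\beta\in\mathbb C).\tag{3}$$
Clearly $M(0)=\varepsilon(V,W)^2$. For $z\in\{z_i\}$ and $w\in\{w_j\}$, the definitions give
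$$\langle X(t)F(w),F(z)\rangle=\langle e^{-\bar tw}F(w),\,e^{\bar tz}F(z)\rangle=e^{w\bar z+t\bar z-\bar tw}.\tag{4}$$

*Step 1: $M(1)=nm$.* For $u,\tilde u\in V$ and $v,\tilde v\in W$, we claim that
$$\int\langle X(t)v,u\rangle\,\overline{\langle X(t)\tilde v,\tilde u\rangle}\,d\gamma(t)=\langle v,\tilde v\rangle\langle\tilde u,u\rangle.$$
This is a form of Moyal's identity [Fo, Chapter 1]. By sesquilinearity it suffices to check it for $u=F(z)$, $\tilde u=F(a)$, $v=F(w)$, $\tilde v=F(b)$. By (3) and (4), the left side is then
$$\exp\big(w\bar z+\bar ba+(\bar z-\bar b)(a-w)\big)=e^{w\bar b}\,e^{a\bar z},$$
as claimed. So in orthonormal bases, each of the $nm$ entries of $X(t)$ has mean square $1$.

*Step 2: $\partial\bar\partial H\ge\lambda H$ on $\mathbb C$, where $\lambda=r^2-(n-1)$.* The Wirtinger derivatives of $X$ in $t$ are $\partial X=A^*X$ and $\bar\partial X=-XB$, so $\partial\bar\partial X=-A^*XB$. Therefore
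$$\begin{aligned}
\partial\bar\partial H&=\|\partial X\|^2+\|\bar\partial X\|^2+2\operatorname{Re}\langle\partial\bar\partial X,X\rangle\\
&=\|A^*X\|^2+\|XB\|^2-2\operatorname{Re}\langle XB,AX\rangle\\
&=\|AX-XB\|^2+\langle(AA^*-A^*A)X,X\rangle .
\end{aligned}$$
By Lemma 2(a), the last term is at least $-(n-1)\|X\|^2$.

In the bases of Lemma 2(b), the diagonal parts of $A$ and $B$ contribute the matrix $\big((z_i-w_j)X_{ij}\big)$ to $AX-XB$. The remaining parts contribute a matrix of norm at most $\frac{n+m}{\sqrt2}\|X\|$. Hence $\|AX-XB\|\ge r\|X\|$, which completes the step.

*Step 3: $M'\ge\lambda M$.* By (4), $H$ is a finite linear combination of exponentials $e^{\alpha t+\beta\bar t}$. By (3), such an exponential contributes $e^{s\alpha\beta}$ to $M(s)$, while $\partial\bar\partial$ multiplies it by $\alpha\beta$. Thus
$$M'(s)=\int(\partial\bar\partial H)(\sqrt s\,t)\,d\gamma(t)\ge\lambda M(s).$$
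It follows that $M(0)\le e^{-\lambda}M(1)=nm\,e^{-\lambda}$. $\square$

## 4. Proof of Theorem 1

Assume $|I|\le|J|$. Let $V_I=\operatorname{span}\{F(z_i),F'(z_i):i\in I\}$, define $V_J$ in the same way, and put $\varepsilon=\varepsilon(V_I,V_J)$.

### The overlap is small

For small $\delta>0$, apply Proposition 3 to the sets $\{z_i,z_i+\delta\}_{i\in I}$ and $\{z_j,z_j+\delta\}_{j\in J}$. Here $n+m=2k$, $n\le k$, and $r=d-\delta-\sqrt2\,k$.

As $\delta\to0$, the vectors $F(z_i)$ and $(F(z_i+\delta)-F(z_i))/\delta$ converge in $L^2$ to the linearly independent vectors $F(z_i)$ and $F'(z_i)$. So the Gram–Schmidt bases converge as well, and
$$\varepsilon^2\le k^2e^{\,k-(d-\sqrt2k)^2}.$$
For $d\ge3k$ we have $(d-\sqrt2k)^2\ge(d-3k)^2+\frac52k^2$. For $k\ge2$ we have $(2k)^4e^k\le e^{5k}\le e^{5k^2/2}$. Hence
$$(4k\varepsilon)^2\le e^{-(d-3k)^2}\le1.\tag{5}$$

It remains to show that $R=\rho(Z)/(\rho(Z_I)\rho(Z_J))$ satisfies $|R-1|\le(4k\varepsilon)^2$.

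### Comparing Gaussian densities

Let $p_I$ and $p_J$ be the densities of the vectors $(F(z_i),F'(z_i))_{i\in I}$ and $(F(z_j),F'(z_j))_{j\in J}$. Let $p$ be their joint density. By (1),
$$R=\frac{\int p(x_I,x_J)\,d\mu}{\int p_I(x_I)\,p_J(x_J)\,d\mu},$$
where $\mu$ is the measure with density $\prod_i|\eta_i|^2$ on the subspace $\{(0,\eta_1,\dots,0,\eta_k)\}\subset\mathbb C^{2k}$. This positive measure has two properties:

- it is invariant under $(x_I,x_J)\mapsto(x_I,-x_J)$;
- $\int\varphi(\sqrt c\,x)\,d\mu=c^{-2k}\int\varphi\,d\mu$ for $c>0$ and $\varphi\ge0$.

Make invertible linear changes of variables in $x_I$ and $x_J$ separately, so that $p_I$ and $p_J$ become standard Gaussian densities. Replace $\mu$ by its image. This preserves $R$ and both properties. Finally, multiply $\mu$ by a constant so that $\int e^{-c|x|^2}d\mu=c^{-2k}$.

The joint covariance matrix is now $1+E$, where
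$$E=\begin{pmatrix}0&S\\S^*&0\end{pmatrix},\qquad\|S\|=\varepsilon.$$
Therefore
$$R=\frac{Q}{\det(1+E)},\qquad Q=\int e^{-\langle(1+E)^{-1}x,x\rangle}\,d\mu(x).$$
The determinant equals $\det(1-SS^*)$, so it lies in $[1-\varepsilon^2,1]$. The eigenvalues of $E$ lie in $[-\varepsilon,\varepsilon]$, and $\varepsilon\le\frac18$, so
$$1-E\le(1+E)^{-1}\le1-E+2\varepsilon^2.$$
The form $\langle Ex,x\rangle$ changes sign under $x_J\mapsto-x_J$. Averaging over this symmetry gives
$$\int e^{-(1+2\varepsilon^2)|x|^2}\cosh\langle Ex,x\rangle\,d\mu\ \le\ Q\ \le\ \int e^{-|x|^2}\cosh\langle Ex,x\rangle\,d\mu .$$
Since $1\le\cosh\langle Ex,x\rangle\le\cosh(\varepsilon|x|^2)$, we obtain
$$(1+2\varepsilon^2)^{-2k}\le R\le\frac{(1-\varepsilon)^{-2k}+(1+\varepsilon)^{-2k}}{2(1-\varepsilon^2)}.$$

The left side is at least $1-4k\varepsilon^2$. The right side is a power series in $\varepsilon^2$ with nonnegative coefficients and constant term $1$. At $\varepsilon=1/(4k)$ it is at most $\frac32\cdot\frac{64}{63}<2$, because $(1-\frac1{4k})^{2k}\ge\frac12$. By convexity in $\varepsilon^2$, it is at most $1+(4k\varepsilon)^2$ whenever $4k\varepsilon\le1$.

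Thus $|R-1|\le(4k\varepsilon)^2$, and (5) completes the proof. $\square$

## 5. Local universality and global bounds

For completeness we also derive Theorems 1.1, 1.3 and 1.4 of [NS]. The local estimate uses the divided-difference method of [AL, Ga, MY], and I claim no novelty for it.

Call a Gaussian analytic function $f$ on a domain $\Omega$ *$\ell$-nondegenerate* if the variables $f^{(j)}(a_i)$, $0\le j<m_i$, are linearly independent whenever the $a_i\in\Omega$ are distinct and $\sum m_i\le\ell$. This restates the definition in [NS]. There the next theorem is proved under the assumption of $2k$-nondegeneracy, which implies ours.

**Theorem 4.** *Let $f$ be $(k+1)$-nondegenerate and let $K\subset\Omega$ be compact. Then*
$$\rho_f(Z)\Big/\prod_{i<j}|z_i-z_j|^2$$
*is bounded above and below by positive constants, uniformly over distinct $z_1,\dots,z_k\in K$.*

*Proof.* Fix a cycle $\Gamma$ in $\Omega\setminus K$ with winding number $1$ on $K$ and $0$ outside $\Omega$. The divided differences
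$$f[a_1,\dots,a_j]=\frac1{2\pi \mathrm i}\oint_\Gamma\frac{f(w)\,dw}{(w-a_1)\cdots(w-a_j)}$$
are $L^2$-continuous on $K^j$, including where points coincide. Put
$$Y_j=f[z_1,\dots,z_j],\qquad g_i=f[z_1,\dots,z_k,z_i].$$

For each $i$ and each $Z\in K^k$, the variables $Y_1,\dots,Y_k,g_i$ are the Newton coefficients of the Hermite interpolant of $f$ at $z_1,\dots,z_k,z_i$. They are an invertible linear image of the $k+1$ interpolation data, so they are linearly independent. Hence $Y=(Y_1,\dots,Y_k)$ has a density $p_Y$, and the component $g_i^\perp$ of $g_i$ orthogonal to $Y_1,\dots,Y_k$ is a nonzero Gaussian variable.

For distinct points, Newton's formula expresses $(f(z_j))_j$ as a triangular transformation of $Y$ with determinant $D=\prod_{i<j}(z_j-z_i)$. So $q_Z(0)=|D|^{-2}p_Y(0)$. When $Y=0$, we have $f'(z_i)=g_i\prod_{j\ne i}(z_i-z_j)$. Thus (1) becomes
$$\rho_f(Z)=|D|^2\;p_Y(0)\;\mathbb E\prod_{i=1}^k|g_i^\perp|^2.$$
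The factor multiplying $|D|^2$ is positive and continuous on the compact set $K^k$. $\square$

**Corollary 5.** *For the zeroes of $F$, there are constants $C_k$ such that*
$$C_k^{-1}\le\frac{\rho(Z)}{\prod_{i<j}\min(1,|z_i-z_j|^2)}\le C_k$$
*for all configurations of distinct points, and*
$$|\rho(Z)-\rho(Z_I)\rho(Z_J)|\le C_k\,e^{-(d-3k)^2}\qquad\text{whenever } d\ge3k.$$

*Proof.* As in [NS], we prove the first bound by induction on $k$. For $k=1$, formula (1) gives $\rho=1/\pi$. If $Z$ splits into two groups at distance at least $3k+1$, apply Theorem 1 and the induction hypothesis. Otherwise $Z$ has diameter at most $k(3k+1)$. In that case apply Theorem 4 and the translation invariance of the zero process [HKPV, §2.3].

The first bound shows that $\rho(Z_I)\rho(Z_J)$ is bounded in terms of $k$. The second bound then follows from Theorem 1. $\square$
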